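\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Cc}{{\cal C}_c^\infty}
\def\qed{\hfill \mbox{\rule{0.5em}{0.5em}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\begin{document}

\begin{center}
{\Large \bf Distributional transformations: generalized derivatives, range, and uniqueness of fixed points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The existence theorem of Goldstein and Reinert for the $X-P$ biased distribution is strengthened in both scope and conclusion. The $m^{th}$ derivative may be replaced by any composition of $m$ derivatives with respect to measures, differences included, and a linear differential operator may take its place if and only if it is disconjugate. For the original transformations the range is determined, and every one of them is shown to be characterizing: for any order and any measurable biasing function with the required sign changes, there is at most one fixed point with a given normalizing constant. For symmetric biasing functions of order at least two, the constant is unique as well. As a consequence, the conjecture of Azmoodeh, Gasbarra and Gaunt that the Hermite operators $H_kD^m-H_{k+m}$ characterize the normal is proved for $k=0$, proved among continuous distributions for all $k$ when $m \ge 2$, and shown to be false without such restrictions.
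\end{abstract}

\section{Introduction}

The use of the zero bias transformation \cite{gr97} in Stein's method \cite{st72} rests on two facts. The transformation exists for every mean zero variable with finite positive variance, and once that variance is specified, the normal is its only fixed point. Goldstein and Reinert \cite{gr05} carried the first fact over to a large class of transformations of higher order. Here we enlarge that class, and prove the second fact for all the transformations in their theorem of order $m \ge 1$.

Throughout, $m \ge 1$. We say that a measurable function $P$ on $\R$ {\em has $m$ sign changes} if there are $r_1<\cdots<r_m$ such that
\begin{equation}\label{sign}
Q(x)P(x) \ge 0 \quad \mbox{for all $x$, where} \quad Q(x)=\prod_{j=1}^m (x-r_j).
\end{equation}
The biasing functions of \cite{gr05} satisfy (\ref{sign}). Let ${\cal D}(P)$ consist of those $X$ for which
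\begin{equation}\label{orth}
\frac{1}{m!}EX^kP(X)=\alpha \delta_{k,m}, \quad k=0,\ldots,m,
\end{equation}
for some $\alpha>0$. By Theorem 2.1 of \cite{gr05}, each $X \in {\cal D}(P)$ determines a unique distribution $X^{(P)}$ through
\begin{equation}\label{bias}
EP(X)F(X)=\alpha EF^{(m)}(X^{(P)}).
\end{equation}
We call $X$ a {\em fixed point with constant $\alpha$} when $X^{(P)}$ and $X$ have the same distribution.

We improve this theorem in three ways. First, Theorem \ref{exist} replaces $D^m=(d/dx)^m$ by a generalized derivative, and Theorem \ref{disconj} finds all the differential operators that can be used. This includes the discrete transformations, whose existence is used in \cite{gr05} but not proved there. Second, Theorem \ref{range} identifies the distributions that arise as $X^{(P)}$, and inverts the transformation. Third, our main result, Theorem \ref{unique}, shows that under (\ref{sign}) alone there is at most one fixed point with any given constant. Neither continuity nor local integrability of $P$ is assumed, and the result extends to the weighted identity
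\begin{equation}\label{stein}
EP(X)F(X)=Ew(X)F^{(m)}(X) \quad \mbox{for all $F \in \Cc$,}
\end{equation}
where $\Cc$ denotes the smooth functions of compact support. In writing (\ref{stein}) we always understand that the expectations exist.

The closest earlier extension of \cite{gr05} is due to D\"obler \cite{dobler}. Keeping the operator $D^m$, he removes the orthogonality conditions by subtracting a polynomial from $F$, allows fewer sign changes, and applies these results to Stein operators. Whether a Stein operator of high order is characterizing has been studied by Azmoodeh, Gasbarra and Gaunt \cite{agg1,agg2}, who show that it need not be. For the Hermite polynomials $H_k$, it is stated without proof in \cite{gr05} that $D^m-H_m$ characterizes the normal. In \cite{agg2} this is proved, along with the corresponding statement for $H_kD^m-H_{k+m}$, among symmetric infinitely divisible distributions, and these two assumptions are conjectured to be unnecessary. Corollary \ref{hermite} addresses that conjecture.

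The difficulty in higher order is that the density of a fixed point solves $(-1)^m \alpha g^{(m)}=Pg$, an equation that may have several independent solutions decaying at infinity. We show that only one of them, up to a constant factor, can be positive. Uniqueness questions for such monotone, or Kneser, solutions are treated in \cite{kig,etgen}. We know of no result in the generality needed here, and prove a quantitative one in Lemma \ref{contract}, using Doeblin's minorization idea from the theory of Markov chains.

Section \ref{general} treats existence and range, and Section \ref{fixed} fixed points. Section \ref{special} applies the results to the classical orthogonal polynomials.

\section{Transformations and their Range}\label{general}

Let $\sigma_1,\ldots,\sigma_m$ be non-negative measures on $\R$, finite on bounded sets, and put
$$
I_kf(x)=\int_{[0,x)}f\,d\sigma_k \quad (x \ge 0), \qquad
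I_kf(x)=-\int_{[x,0)}f\,d\sigma_k \quad (x<0).
$$
Let $u_0=1$ and $u_k=I_1\cdots I_k1$. We write $AF=f$ when $f$ is locally $\sigma_m$-integrable and $F-I_1\cdots I_mf$ is a linear combination of $u_0,\ldots,u_{m-1}$. If each $\sigma_k$ is Lebesgue measure, then $u_k=x^k/k!$ and $A=D^m$. If each is counting measure on $\Z$, then on the integers $u_k=\binom{x}{k}$ and $A=\Delta^m$, where $\Delta F(x)=F(x+1)-F(x)$.

\begin{theorem}\label{exist}
Let $P$ have $m$ sign changes, and suppose that for some $\alpha>0$,
$$
E|P(X)u_k(X)|<\infty \quad \mbox{and} \quad EP(X)u_k(X)=\alpha\delta_{k,m}, \quad k=0,\ldots,m.
$$
Then there is exactly one distribution $X^{(P)}$ such that
\begin{equation}\label{Abias}
EP(X)F(X)=\alpha E\,AF(X^{(P)})
\end{equation}
whenever $AF$ is bounded. It is absolutely continuous with respect to $\sigma_m$. Moreover, $E|AF(X^{(P)})|<\infty$ implies both $E|P(X)F(X)|<\infty$ and (\ref{Abias}).
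\end{theorem}

The proof counts sign changes under integration. This device is classical in the theory of generalized convexity; see Chapter XI of \cite{ks} for smooth weights. Say that a function or signed measure $\nu$ lies in $\cS_k$ if $\R$ is the union of disjoint intervals $J_0,\ldots,J_k$, listed from left to right, with $(-1)^{k-j}\nu \ge 0$ on $J_j$. Intervals may be empty or single points. Condition (\ref{sign}) gives $P \in \cS_m$, and the product of functions in $\cS_j$ and $\cS_k$ lies in $\cS_{j+k}$.

\begin{lemma}\label{rolle}
If $k \ge 1$ and $\nu \in \cS_k$ is a finite signed measure of total mass zero, then $T(t)=\nu((t,\infty))$ lies in $\cS_{k-1}$.
\end{lemma}

\noindent {\bf Proof.} We have $T \ge 0$ on $J_k$, and $(-1)^{k-1}T \ge 0$ on $J_0$ since $T(t)=-\nu((-\infty,t])$. For $0<j<k$ the function $(-1)^{k-j}T$ is non-increasing on $J_j$, so it is positive on a left part of $J_j$ and non-positive on the remaining right part. Regard $J_0$ as a right part and $J_k$ as a left part. Joining each right part to the next left part gives the required $k$ intervals. \qed

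\medskip
\noindent {\bf Proof of Theorem \ref{exist}.} With $\mu$ the distribution of $X$, define
\begin{equation}\label{nuk}
d\nu_0=P\,d\mu, \qquad d\nu_k(t)=\nu_{k-1}((t,\infty))\,d\sigma_k(t), \quad k=1,\ldots,m.
\end{equation}
For $f \ge 0$ put $\bar I_kf=|I_kf|$, so that $|u_k|=\bar I_1\cdots \bar I_k1$.

Suppose $\nu_{k-1}$ is finite with total mass zero. Then $\nu_{k-1}((t,\infty))=-\nu_{k-1}((-\infty,t])$. Using the first form for $t \ge 0$ and the second for $t<0$, Fubini's theorem gives, for locally $\sigma_k$-integrable $f$,
$$
\int|f|\,d|\nu_k| \le \int \bar I_k|f|\,d|\nu_{k-1}| \quad \mbox{and} \quad \int f\,d\nu_k=\int I_kf\,d\nu_{k-1},
$$
the equality holding whenever the upper bound is finite. Hence, if $\nu_0,\ldots,\nu_{k-1}$ are all finite with mass zero,
\begin{equation}\label{iter}
\int|f|\,d|\nu_k| \le \int \bar I_1\cdots\bar I_k|f|\,d|\nu_0| \quad \mbox{and} \quad
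\int f\,d\nu_k=\int I_1\cdots I_kf\,d\nu_0,
\end{equation}
with the same proviso. Taking $f=1$ shows that $\nu_k$ is finite with mass $\alpha\delta_{k,m}$, so by induction (\ref{iter}) holds for all $k \le m$.

By Lemma \ref{rolle}, $\nu_k \in \cS_{m-k}$. In particular $\nu_m \ge 0$, and we let $X^{(P)}$ have distribution $\nu_m/\alpha$. For bounded $AF$, (\ref{Abias}) follows from (\ref{iter}) and orthogonality. Uniqueness holds because $AF$ may be any bounded measurable function.

Finally, let $f=AF$ be $\nu_m$-integrable, and take $R>\max_j|r_j|$. Each $\nu_k$ has constant sign on $[R,\infty)$ and on $(-\infty,-R]$. For $f{\bf 1}(|x| \ge R)$ the inequality in (\ref{iter}) with $k=m$ is therefore an equality, and the upper bound is finite. For $f{\bf 1}(|x|<R)$ the first integration yields a bounded function, so the upper bound is at most a multiple of $E|P(X)u_{m-1}(X)|$. Thus (\ref{iter}) applies to $f$. \qed

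\medskip
Now let $L=D^m+a_{m-1}D^{m-1}+\cdots+a_0$ have continuous real coefficients on $\R$. It is {\em disconjugate} if no non-trivial solution of $Lu=0$ has $m$ zeros, counted with multiplicity. We use two classical equivalent forms of this property on an open interval; see \cite{polya,hart58,hart69} and Chapter 3 of \cite{coppel}. One is that no non-trivial solution has $m$ distinct zeros. The other is that there are positive continuous functions $v_0,\ldots,v_m$ with
\begin{equation}\label{factor}
LF=\frac{1}{v_m}D\frac{1}{v_{m-1}}D\cdots\frac{1}{v_1}D\frac{F}{v_0}.
\end{equation}

\begin{theorem}\label{disconj}
The operator $L$ is disconjugate if and only if it has the following property. Whenever $X$ is bounded, $P$ has $m$ sign changes, $0<E|P(X)|<\infty$, and $EP(X)u(X)=0$ for all solutions of $Lu=0$, there exist $\alpha>0$ and a variable $Y$ such that
$$
EP(X)F(X)=\alpha E\,LF(Y)
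$$
for all $m$ times continuously differentiable $F$ with $LF$ bounded.
\end{theorem}

\noindent {\bf Proof.} Given (\ref{factor}), take $d\sigma_k=v_k\,dx$, so that $LF=A(F/v_0)$, and apply the construction (\ref{nuk}) to $Pv_0$. The measure $\nu_m$ is non-negative. It is not zero, since otherwise $EP(X)F(X)=0$ for all $F \in \Cc$. Hence $\alpha=\nu_m(\R)>0$ and Theorem \ref{exist} applies.

If $L$ is not disconjugate, evaluation at some distinct $x_1,\ldots,x_m$ is a singular map from the solution space to $\R^m$. So there is $(c_1,\ldots,c_m) \ne 0$ with $\sum c_iu(x_i)=0$ for all solutions $u$. Any choice of signs at $x_1,\ldots,x_m$ is realized by a monic polynomial of degree $m$ with simple real roots. There are therefore functions $P_+$ and $P_-$, each with $m$ sign changes, such that $P_\pm(x_i)=\pm c_i$. Let $X$ be uniform on the $x_i$. If the property held, applying it to $P_+$ and $P_-$ with $LF=1$ and adding would give $0=\alpha_++\alpha_-$, which is impossible. \qed

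\medskip
From here on $A=D^m$ unless stated otherwise, and derivatives are taken in the sense of distributions. For a non-negative measure $\nu$ write
$$
K\nu(x)=\frac{1}{(m-1)!}\int_{(x,\infty)}(s-x)^{m-1}d\nu(s).
$$

\begin{lemma}\label{tail}
If $g$ is integrable on $(r,\infty)$ and $\nu=(-1)^mg^{(m)}$ is a non-negative measure there, then $g=K\nu$ almost everywhere on $(r,\infty)$, and $\int_{(r,\infty)}(s-r)^md\nu(s)<\infty$.
\end{lemma}

\noindent {\bf Proof.} As $g^{(m-1)}$ is monotone, each of $g^{(m-1)},\ldots,g$ is eventually monotone and has a limit in $[-\infty,\infty]$ at infinity. A non-zero limit would contradict the integrability of $g$. Integrating $m$ times from infinity gives $g=K\nu$, and one further integration gives the last claim. \qed

\begin{theorem}\label{range}
Let $Y$ be a random variable.
\begin{enumerate}
\item[(a)] Let $P$ have $m$ sign changes. Then $Y$ is distributed as $X^{(P)}$ for some $X \in {\cal D}(P)$ if and only if it has a density $g$ such that $(-1)^mg^{(m)}$ is a locally finite signed measure of the form $P\kappa$, with $\kappa$ a finite non-negative measure. One may then take $X \sim \kappa/\kappa(\R)$ and $\alpha=1/\kappa(\R)$. The distribution of $Y$ determines that of $X$ given $P(X) \ne 0$.
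\item[(b)] $Y$ arises from some transformation of order $m$ if and only if it has a density $g$ such that $\nu=(-1)^mg^{(m)}$ is a locally finite signed measure with $Q\nu \ge 0$ for some $r_1<\cdots<r_m$. In that case, for $1 \le k \le m$, $g^{(k)}$ is a finite signed measure of mass zero with exactly $k$ sign changes. In particular $Y$ is unimodal.
\end{enumerate}
\end{theorem}

\noindent {\bf Proof.} Necessity in both parts is (\ref{bias}) for $F \in \Cc$, which reads $P\mu=(-1)^m\alpha g^{(m)}$. This equation also determines $\mu$ on $\{P \ne 0\}$ up to a factor.

Conversely, let $\nu=(-1)^mg^{(m)}$ satisfy $Q\nu \ge 0$. Lemma \ref{tail}, applied to $g(x)$ and to $g(-x)$, gives $\int(1+|x|)^md|\nu|<\infty$. Take $\chi \in \Cc$ equal to one near zero. For $k \le m$, the $m^{th}$ derivative of $x^k\chi(x/R)$ is bounded uniformly in $R \ge 1$, and tends to $m!\,\delta_{k,m}$ as $R \to \infty$. Hence $\int x^kd\nu=m!\,\delta_{k,m}$.

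In (a), this shows that $X \sim \kappa/\kappa(\R)$ satisfies (\ref{orth}). The density of $X^{(P)}$ differs from $g$ by an integrable polynomial, and so equals $g$. Part (b) reduces to (a) on taking $\kappa=|\nu|$ and a version of $P=d\nu/d|\nu|$ satisfying (\ref{sign}).

Lastly, $(-1)^k\alpha g^{(k)}=\nu_{m-k}$ in (\ref{nuk}) is finite, has mass zero, and lies in $\cS_k$. If it or its negative lay in $\cS_{k-1}$, Lemma \ref{rolle} would give $\nu_{m-1}$ constant sign. Then $\nu_{m-1}=0$, and so $g=0$, a contradiction. \qed

\medskip
A distribution lying in the range for every order thus has a smooth density, vanishing at $\pm\infty$, whose $k^{th}$ derivative changes sign exactly $k$ times for all $k$. Kwa\'snicki and Simon \cite{bell} proved that all such distributions are infinitely divisible.

\section{Fixed Points of the Transformations}\label{fixed}

\begin{theorem}\label{unique}
Let $P$ have $m$ sign changes and let $w$ be measurable and strictly positive. Then at most one distribution satisfies (\ref{stein}) and $Ew(X)<\infty$. In particular, for each $\alpha>0$ the transformation (\ref{bias}) has at most one fixed point $Z$ with constant $\alpha$. When $Z$ exists, an arbitrary variable $X$ is distributed as $Z$ if and only if
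$$
EP(X)F(X)=\alpha EF^{(m)}(X) \quad \mbox{for all $F \in \Cc$.}
$$
\end{theorem}

The key is the following estimate, whose constants do not depend on the coefficient $q$.

\begin{lemma}\label{contract}
There are $C,\gamma>0$, depending only on $m$, for which the following holds. Let $0 \le \tilde\nu \le \nu$ be measures on $(r,\infty)$ with $\int(1+|s|)^{m-1}d\nu<\infty$, and put $y=K\nu$ and $z=K\tilde\nu$. Suppose that $R>r$, that $y(R)>0$, and that on $(r,R]$ we have $d\nu=qy\,dx$ and $d\tilde\nu=qz\,dx$ for some measurable $q \ge 0$. Then
$$
\left|\frac{z(x)}{y(x)}-\frac{z(r)}{y(r)}\right| \le C\left(\frac{y(R)}{y(x)}\right)^\gamma, \quad r \le x \le R.
$$
\end{lemma}

\noindent {\bf Proof.} For $m=1$ the ratio $z/y$ is constant on $[r,R]$, so let $n=m-1 \ge 1$. Put
$$
M_j(x)=\int_{(x,\infty)}(s-x)^jd\nu(s) \quad \mbox{and} \quad Y_k=\frac{M_{n-k}}{(n-k)!}, \quad 0 \le j,k \le n.
$$
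On $[r,R]$ the $Y_k$ are positive and absolutely continuous, with $Y_0=y$, $Y_k'=-Y_{k+1}$ for $k<n$, and $Y_n'=-qY_0$. Define $Z_k$ in the same way from $\tilde\nu$, and let $\rho_k=Z_k/Y_k \in [0,1]$ and $\rho_{n+1}=\rho_0$. Then
$$
-\rho_k'=a_k(\rho_{k+1}-\rho_k), \quad \mbox{where} \quad a_k=\frac{Y_{k+1}}{Y_k} \ \ (k<n), \quad a_n=\frac{qY_0}{Y_n}.
$$
By the Cauchy--Schwarz inequality $M_{j-1}/M_j$ is non-increasing in $j$. Hence for $k<n$,
$$
a_k=(n-k)\frac{M_{n-k-1}}{M_{n-k}} \ge \frac{M_{n-1}}{M_n}=\frac{a_0}{n}.
$$
Use $t=\log y(x)$ as time, so that $dt/dx=-a_0<0$. With $c_k=a_k/a_0$ we obtain
\begin{equation}\label{cycle}
\frac{d\rho_k}{dt}=c_k(\rho_{k+1}-\rho_k), \qquad c_0=1, \quad c_k \ge \frac1n \ \ (k<n), \quad c_n \ge 0.
\end{equation}
The $c_k$ are integrable, and the solution operators of (\ref{cycle}) are stochastic matrices. Thus the smallest coordinate of any solution is non-decreasing in $t$, and the largest is non-increasing. Call their difference the oscillation. With
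$$
\eta=e^{-2}/2, \quad \theta=1-e^{-1/n^2} \quad \mbox{and} \quad \delta=\eta\theta^n,
$$
we claim that over any time interval of length two the oscillation is multiplied by at most $1-\delta$.

First let $\zeta$ be a non-negative solution with $\zeta_n \ge \eta$ throughout an interval of length one. If $k<n$ and $\zeta_{k+1} \ge \beta$ from time $s$ to the end of that interval, then $\zeta_k \ge \beta\theta$ from time $s+1/n$ to the end. Applying this $n$ times, all coordinates of $\zeta$ are at least $\delta$ at the end of the interval, and they remain so afterwards.

Now translate the interval of length two to $[0,2]$, and normalize the solution by an affine map to a solution $\xi$ whose extreme coordinates at time zero are $0$ and $1$. Replacing $\xi$ by $1-\xi$ if necessary, assume $\xi_0(0) \ge 1/2$. Since $d\xi_0/dt \ge -\xi_0$, we have $\xi_0 \ge \eta$ on $[0,2]$. There are two cases.

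If $\xi_n(t_1) \ge 1/2$ for some $t_1 \in [0,1]$, then $d\xi_n/dt \ge c_n(\eta-\xi_n)$ gives $\xi_n \ge \eta$ on $[1,2]$, and the observation above applies to $\zeta=\xi$. Otherwise $1-\xi_n>1/2$ on $[0,1]$, and it applies to $\zeta=1-\xi$. In both cases the oscillation at time two is at most $1-\delta$, proving the claim.

The oscillation of $\rho$ at the point $R$ is at most one. At the point $x$ it is therefore at most $(1-\delta)^N$, where $N=\lfloor \frac12\log(y(x)/y(R))\rfloor$. Both $\rho_0(x)$ and $\rho_0(r)$ lie between the extreme coordinates of $\rho(x)$, so we may take $C=(1-\delta)^{-1}$ and $\gamma=-\frac12\log(1-\delta)$. \qed

\medskip
\noindent {\bf Proof of Theorem \ref{unique}.} Let $\mu$ be a solution and $\nu=P\mu$. By (\ref{stein}), $(-1)^m(w\mu)^{(m)}=\nu$, so the finite measure $w\mu$ has a density $g$. Then $\mu$ and $\nu$ are absolutely continuous. Hence we may take $g^{(m-1)}$ locally absolutely continuous, with
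\begin{equation}\label{ode}
(-1)^mg^{(m)}=qg \quad \mbox{almost everywhere, where } q=P/w.
\end{equation}
By Theorem \ref{range}, $g$ is unimodal, and $\nu$ is non-zero and annihilates polynomials of degree less than $m$.

The measure $\nu$ charges each of the $m+1$ intervals into which the $r_j$ divide $\R$. For if it missed one, delete from $Q$ the one or two factors vanishing at the ends of that interval. The resulting polynomial $\ell$ has degree less than $m$, and $\ell\nu$ has constant sign and mass zero, forcing $\nu=0$.

Lemma \ref{tail} now gives $g(r_m)>0$, and by reflection $g(r_1)>0$. Thus
\begin{equation}\label{support}
\{g>0\}=(a,b) \supset [r_1,r_m]
\end{equation}
for some $-\infty \le a<b \le \infty$. Since $qg$ is integrable, $q$ is locally integrable on $(a,b)$.

Given two solutions $\mu_1$ and $\mu_2$, apply the above to $\mu=(\mu_1+\mu_2)/2$, and let $g_1 \le 2g$ be the density of $w\mu_1$. By Lemma \ref{tail}, Lemma \ref{contract} applies to $y=g$ and $z=g_1/2$, with $r=r_m$ and any $R \in (r_m,b)$. Letting $R \uparrow b$, so that $g(R) \to 0$, we find $g_1=cg$ on $[r_m,b)$ for a constant $c$. Both functions solve (\ref{ode}), so uniqueness for linear equations with locally integrable coefficients gives $g_1=cg$ on $(a,b)$. Both vanish elsewhere. Hence $\mu_1=c\mu$, so $c=1$ and $\mu_1=\mu_2$. The remaining claims are the case $w=\alpha$. \qed

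\begin{corollary}\label{converge}
Let $P$ be continuous with $m$ sign changes and $Q(x)P(x) \to \infty$ as $|x| \to \infty$. Let $Z$ be a fixed point with constant $\alpha$, and let $X_n \in {\cal D}(P)$ have constants $\alpha_n \to \alpha$. Then $X_n \to Z$ in distribution if and only if the L\'evy distance between $X_n$ and $X_n^{(P)}$ tends to zero.
\end{corollary}

\noindent {\bf Proof.} The $X_n$ are tight, as $EQ(X_n)P(X_n)=m!\,\alpha_n$. If the distance tends to zero, each subsequential limit satisfies (\ref{stein}) with $w=\alpha$, and so is distributed as $Z$. Conversely, if $X_n \to Z$, each vague subsequential limit of the laws of $X_n^{(P)}$ is a finite measure with the same $m^{th}$ derivative as the law of $Z$, and so equals it. \qed

\medskip
When $m=1$ the constant has to be specified, since zero biasing fixes the centered normal of every variance. In higher order it is often determined by $P$.

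\begin{theorem}\label{constant}
Let $P$ have $m$ sign changes. If $m=2$, or if $m \ge 2$ and $P(-x)=(-1)^mP(x)$, then the transformation (\ref{bias}) has at most one fixed point in all of ${\cal D}(P)$.
\end{theorem}

\noindent {\bf Proof.} By Theorem \ref{unique}, two distinct fixed points have distinct constants. After scaling $P$, their densities satisfy
$$
(-1)^mg_1^{(m)}=Pg_1 \quad \mbox{and} \quad (-1)^mg_2^{(m)}=\lambda Pg_2, \quad \lambda>1.
$$
The interval (\ref{support}) is the same for both. Otherwise one density would vanish on a subinterval of the other's interval, on which $P$ is locally integrable, and hence would vanish at $r_m$. Let $h=g_1/g_2$ on $(a,b)$.

\smallskip
{\em Step 1: $h$ is non-increasing on $(a,r_1]$ and non-decreasing on $[r_m,b)$.} By reflection it suffices to prove the second claim. Put $r=r_m$ and fix $R \in (r,b)$. Let $z$ equal $g_2$ on $[R,\infty)$ and solve $(-1)^mz^{(m)}=Pz$ on $[r,R]$, with $z,\ldots,z^{(m-1)}$ continuous at $R$. On $[r,R]$ the functions $z$ and $g_2$ solve Volterra equations with the same positive free term, and with non-negative kernels in the ratio $1:\lambda$. Hence $0<z \le g_2$ there, and $z=K\nu$ for the non-negative measure $\nu=(-1)^mz^{(m)}$.

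Say that a function on $(r,\infty)$ {\em crosses upward} if it is non-positive on an initial interval and non-negative on the rest, either part possibly empty. If an integrable $f$ crosses upward, so does $x \mapsto \int_x^\infty f$. The function $z-cg_2$ crosses upward when $c \ge 1$. When $0<c<1$,
$$
(-1)^m(z-cg_2)^{(m)}=\left\{
\begin{array}{ll}
P(z-\lambda cg_2) & \mbox{on $(r,R)$,}\\
(1-c)\lambda Pg_2 \ge 0 & \mbox{on $(R,\infty)$,}
\end{array}\right.
$$
so the property passes from $\lambda c$ to $c$. It therefore holds for all $c>0$, which means that $z/g_2$ is non-decreasing.

It remains to let $R \uparrow b$. Since $g_1=K(Pg_1)$ is non-increasing on $(r,b)$, we have $\int_x^b(s-r)^{m-1}P(s)ds \ge (m-1)!$ for every $x \in (r,b)$. The integral over $(r,b)$ therefore diverges, and as $z$ is non-increasing,
$$
\frac{z(r)}{z(R)} \ge \frac{1}{(m-1)!}\int_r^R(s-r)^{m-1}P(s)ds \to \infty.
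$$
Apply Lemma \ref{contract} to $z/z(r)$ and $y=z/z(r)+g_1/g_1(r)$. As $y(R) \to 0$ and $y \ge g_1/g_1(r)$, we find that $z/z(r) \to g_1/g_1(r)$ pointwise on $[r,b)$. Hence $h$ is non-decreasing there.

\smallskip
{\em Step 2: $h(x) \le \max(h(x'),h(x''))$ whenever $a<x'<x<x''<b$.} Let $e_c=g_1-cg_2$, so that
\begin{equation}\label{ec}
(-1)^me_c^{(m)}=Pe_{\lambda c}.
\end{equation}
By Step 1, $e_c \in \cS_2$ when $c>\max_{[r_1,r_m]}h$. If $e_{\lambda c} \in \cS_2$, then $Pe_{\lambda c} \in \cS_{m+2}$. The derivatives of $e_c$ of orders $1,\ldots,m$ have mass zero by Theorem \ref{range}, so $m$ applications of Lemma \ref{rolle} give $e_c \in \cS_2$. Thus $e_c \in \cS_2$ for all $c>0$, and the claim follows.

\smallskip
{\em Step 3: the symmetric case.} Let $r^*$ be the essential supremum of $\{P<0\}$. Since $Pg_1$ charges $(r_{m-1},r_m)$ and $(r_1,r_2)$, we have $r^* \in (r_{m-1},r_m]$ and, by symmetry, $-r^* \in [r_1,r_2)$. After changing $P$ on a null set we may therefore assume that $r_m=r^*=-r_1$.

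If $X$ is a fixed point then so is $-X$, with the same constant, so $g_1$ and $g_2$ are even by Theorem \ref{unique}. Put $c=h(r_1)=h(r_m)$. Steps 1 and 2 give $(x^2-r_m^2)e_c \ge 0$. With $\ell=Q/(x^2-r_m^2)$, the function $\ell Pe_c$ is then non-negative almost everywhere, and it integrates to zero by (\ref{orth}). Hence $Pe_c=0$ almost everywhere, and (\ref{ec}) makes $e_{c/\lambda}$ an integrable polynomial. So $h=c/\lambda$ identically, contradicting $h(r_m)=c$.

\smallskip
{\em Step 4: the case $m=2$.} By Step 1, $h$ has a global minimum at some $x_0 \in [r_1,r_2]$, where $h'(x_0)=0$. Let $c=h(r_2)$ and $f=e_{c/\lambda}$. By Steps 1 and 2, $f''=Pe_c \ge 0$ on $(x_0,\infty)$, and clearly $f(r_2)>0$. Lemma \ref{tail} then gives $f(x_0)>0>f'(x_0)$. Since $f=(h-c/\lambda)g_2$, it follows that $g_2'(x_0)<0$. The same argument on $(-\infty,x_0)$ with $c=h(r_1)$ gives $g_2'(x_0)>0$, a contradiction. \qed

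\medskip
We have not been able to decide whether the symmetry assumption in Theorem \ref{constant} can be dropped when $m \ge 3$.

For polynomial coefficients the number of sign changes plays no role in uniqueness, and $w$ may vanish or change sign.

\begin{theorem}\label{poly}
Let $P$ and $w$ be non-zero real polynomials with $\deg w<\deg P+m$, and suppose each real zero of $w$ has multiplicity less than $m$. Then (\ref{stein}) is satisfied by at most one distribution giving no mass to the zeros of $w$.
\end{theorem}

\noindent {\bf Proof.} Take $r>1$ to the right of all real zeros of $wP$. Changing both signs if necessary, assume $w>0$ on $[r,\infty)$. Let $X \sim \mu$ be a solution.

We first show that $X^+=\max(X,0)$ has all moments. Let $\psi \ge 0$ be smooth, zero on $(-\infty,r]$ and one on $[r+1,\infty)$, and let $0 \le \chi \in \Cc$ equal one near zero. Suppose $E(X^+)^j<\infty$, and set $F(x)=x^{j+m-\deg w}\psi(x)\chi(x/R)$. Then $|wF^{(m)}|$ is at most a multiple of $1+(x^+)^j$, uniformly in $R \ge 1$. By (\ref{stein}) and Fatou's lemma, $X^+$ has a finite moment of order $j+m-\deg w+\deg P>j$.

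As in the proof of Theorem \ref{unique}, $w\mu$ has a density $g$. Since the zeros of $w$ carry no mass, $\mu$ is absolutely continuous. So $g^{(m-1)}$ is locally absolutely continuous, and (\ref{ode}) holds.

Next, a solution $f$ of (\ref{ode}) with this regularity which vanishes on some half line $[x_0,\infty)$ vanishes identically. Indeed, $|q(s)| \le C(x_0-s)^{1-m}$ just to the left of $x_0$. With $B$ the maximum of $|f^{(m-1)}|$ on $[x_0-\epsilon,x_0]$, we have $|f(s)| \le B(x_0-s)^{m-1}$ there. Thus $|f^{(m)}| \le CB$ and $B \le CB\epsilon$, so $B=0$ for small $\epsilon$, and the half line can always be extended.

If $P<0$ on $[r,\infty)$, Lemma \ref{tail} applied to $-g$ gives $g=0$ there, hence everywhere, which is absurd. So $P>0$ on $[r,\infty)$, and $g=K(P\mu)$ is positive there and tends to zero. Given two solutions $\mu_1,\mu_2$ with average $\mu$, Lemma \ref{contract} shows as before that $g_1-cg$ vanishes on $[r,\infty)$ for some $c$. It then vanishes on $\R$, and $\mu_1=\mu_2$. \qed

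\medskip
Unlike existence, uniqueness of fixed points does not extend to all the operators of Theorem \ref{exist}.

\begin{example}\label{fail}
{\rm Let $A=\Delta^2$. On $\Z$ set $P(1)=P(2)=-1$, $P(x)=1+10^{2x-1}$ for $x \ge 4$, and $P(x)=1$ otherwise, so that $P$ has two sign changes. By summation by parts, a mass function $p$ having all moments is a fixed point with constant one exactly when
$$
p(x-2)-2p(x-1)+p(x)=P(x)p(x), \quad x \in \Z.
$$
Up to normalization, take $p=0$ on the negative integers, $p(0)=p(1)=1$ and $p(2)=1/2$. The equation then holds for $x \le 3$, whatever the value of $p(3)$. Writing $p(x-1)/p(x)=10^x\tau_x$ for $x \ge 3$, the remaining equations become
$$
1/\tau_x=\tau_{x-1}-2\cdot10^{1-x}, \quad x \ge 4.
$$
If $\tau_{x-1} \in [1/2,2]$, then $|\log\tau_x| \le |\log\tau_{x-1}|+5\cdot10^{1-x}$. Each $\tau_3 \in [0.9,1.1]$ therefore generates a sequence staying in $[1/2,2]$, and we obtain a continuum of fixed points with the same constant.}
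\end{example}

\section{Classical Orthogonal Polynomial Systems}\label{special}

A monic orthogonal polynomial of degree $m$ has $m$ simple real roots, and so satisfies (\ref{sign}). All polynomials below are monic, as in \cite{gr05}.

\subsection{Hermite Polynomials}

Let $\phi$ be the standard normal density and $H_k\phi=(-D)^k\phi$. Then $(-D)^m(H_k\phi)=H_{k+m}\phi$, so the standard normal satisfies
\begin{equation}\label{herm}
EH_{k+m}(X)F(X)=EH_k(X)F^{(m)}(X) \quad \mbox{for all $F \in \Cc$.}
\end{equation}
The conjecture of \cite{agg2} is that no other distribution does.

\begin{corollary}\label{hermite}
\begin{enumerate}
\item[(a)] For $k=0$ and every $m \ge 1$, the standard normal is the only distribution satisfying (\ref{herm}). For $m \ge 2$ it is also the only fixed point, with any constant, of the transformation induced by $H_m$.
\item[(b)] For every $k \ge 1$ and $m \ge 2$, it is the only distribution satisfying (\ref{herm}) that gives no mass to the zeros of $H_k$.
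\item[(c)] Let $k \ge 1$. For $m=1$, (\ref{herm}) has a continuous non-normal solution. For $m=2$, it has a solution with an atom.
\end{enumerate}
\end{corollary}

\noindent {\bf Proof.} Part (a) follows from Theorems \ref{unique} and \ref{constant}, and part (b) from Theorem \ref{poly}.

For (c), let $x_0$ be the largest zero of $H_k$, and let $\mu$ have density $\phi(x){\bf 1}(x<x_0)$. Then $-(H_k\mu)'=H_{k+1}\mu$, so the normal conditioned to lie below $x_0$ is a solution for $m=1$. Differentiating again,
$$
(H_k\mu)''=H_{k+2}\mu-H_k'(x_0)\phi(x_0)\delta_{x_0}.
$$
The recurrences $H_{k+1}=xH_k-H_k'$ and $H_{k+2}=xH_{k+1}-(k+1)H_k$ give $H_{k+2}(x_0)=-x_0H_k'(x_0)$. For $k \ge 2$ we have $x_0>0$, and $\mu+x_0^{-1}\phi(x_0)\delta_{x_0}$, once normalized, is a solution for $m=2$. For $k=1$ take the point mass at zero. \qed

\medskip
The solutions in (c) also satisfy (\ref{herm}) for all smooth $F$ whose derivatives grow at most polynomially. In particular, for such test functions the first order operators $H_kD-H_{k+1}$ with $k \ge 1$ are not characterizing, contrary to statements in \cite{gr05} and \cite{agg2}. For $k \ge 1$ and $m \ge 3$ we do not classify the solutions having atoms at the zeros of $H_k$.

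\subsection{Laguerre and Gegenbauer Polynomials}

Let $L_\lambda^m$ be the Laguerre polynomial for the Gamma density $x^{\lambda-1}e^{-x}/\Gamma(\lambda)$. For any one $m \ge 1$, a positive variable $X$ has this density if and only if
$$
EL_\lambda^m(X)F(X)=EX^mF^{(m)}(X) \quad \mbox{for all $F \in \Cc$.}
$$
Necessity is the Rodrigues formula. For sufficiency, the moment argument in the proof of Theorem \ref{poly}, which uses only the condition on degrees, gives $EX^m<\infty$. Now apply Theorem \ref{unique} with $w(x)=x^m$ for $x>0$ and $w=1$ elsewhere. The case $m=1$ is the characterization discussed in \cite{gr05}.

Similarly, let $G_\lambda^m$, $\lambda>-1/2$, be the Gegenbauer polynomial for the density proportional to $(1-x^2)^{\lambda-1/2}$. By the Rodrigues formula and Theorem \ref{unique}, a variable with values in $(-1,1)$ has this density if and only if
$$
EG_\lambda^m(X)F(X)=\frac{\Gamma(2\lambda+m)}{\Gamma(2\lambda+2m)}E(1-X^2)^mF^{(m)}(X) \quad \mbox{for all $F \in \Cc$.}
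$$

\subsection{Charlier and Krawtchouk Polynomials}

Theorem \ref{exist} with $A=\Delta^m$ shows that the discrete Charlier and Krawtchouk transformations of order $m$ exist for every integer valued $X$ whose first $2m$ moments agree with those of the corresponding Poisson or Binomial. In view of Example \ref{fail}, uniqueness of the Poisson fixed point needs its own argument.

Let $\pi$ be the Poisson mass function with mean $\lambda$, extended by zero to $\Z$, and let $\nabla f(x)=f(x)-f(x-1)$. The Charlier polynomials satisfy $C_\lambda^k\pi=\lambda^k(-\nabla)^k\pi$.

\begin{proposition}
For each $m \ge 1$, an integer valued $X$ has mass function $\pi$ if and only if $EC_\lambda^m(X)F(X)=\lambda^mE\Delta^mF(X)$ for all finitely supported $F$.
\end{proposition}

\noindent {\bf Proof.} For the mass function $p$ of $X$, the identity reads
\begin{equation}\label{rec}
\lambda^m(-\nabla)^mp=C_\lambda^mp \quad \mbox{on $\Z$,}
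\end{equation}
which $\pi$ satisfies. Given any solution $p$, put $Y_k=(-\nabla)^k\pi$ and $Z_k=(-\nabla)^kp$ for $0 \le k \le m$. For $x$ at least some $N_0$ we have $Y_k(x)>0$ and $Z_m(x) \ge 0$. Since $Z_k(x)=\sum_{j>x}Z_{k+1}(j)$, all the $Z_k$ are non-negative there. The ratios $\rho_k=Z_k/Y_k$ satisfy $\rho_m=\rho_0$ and, for $k<m$ and $x>N_0$,
$$
\rho_k(x-1)=\epsilon_k(x)\rho_k(x)+(1-\epsilon_k(x))\rho_{k+1}(x),
$$
where $\epsilon_k(x)=Y_k(x)/Y_k(x-1)$ lies in $(0,1)$ and is asymptotic to $\lambda/x$.

Hence for large $N$ we have $\rho(N)=\Phi_N\rho(2N)$, where $\Phi_N$ is the $N$ step transition matrix of a walk on the integers modulo $m$. At each step this walk pauses with probability between $\lambda/(4N)$ and $2\lambda/N$, and otherwise advances by one. The chance of exactly $j$ pauses is at least
$$
\binom{N}{j}\left(\frac{\lambda}{4N}\right)^j\left(1-\frac{2\lambda}{N}\right)^N.
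$$
Taking $j=0,\ldots,m-1$, all entries of $\Phi_N$ exceed some $\delta>0$ not depending on $N$.

It follows that $\delta\max_k\rho_k(2N) \le \min_k\rho_k(N) \le \min_k\rho_k(N_0)$, so $\rho$ is bounded. Also, the oscillation of $\rho(N)$ is at most $1-\delta$ times that of $\rho(2N)$, so by iteration it is zero. Thus $p=c\pi$ at all large integers, for some constant $c$. Solving (\ref{rec}) for $p(x-m)$ extends this equality to all of $\Z$, and then $c=1$. \qed

\begin{thebibliography}{99}

\bibitem{agg1} Azmoodeh, E., Gasbarra, D. and Gaunt, R.E. (2021). An asymptotic approach to proving sufficiency of Stein characterisations. arXiv:2109.08579.

\bibitem{agg2} Azmoodeh, E., Gasbarra, D. and Gaunt, R.E. (2022). Polynomial Stein operators: a noncommutative algebra perspective. arXiv:2212.07321.

\bibitem{coppel} Coppel, W.A. (1971). {\em Disconjugacy.} Lecture Notes in Mathematics 220, Springer, Berlin.

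\bibitem{dobler} D\"obler, C. (2017). Distributional transformations without orthogonality relations. {\em J. Theoret. Probab.} {\bf 30}, 85--116. arXiv:1312.6093.

\bibitem{etgen} Etgen, G.J. and Taylor, W.E. (1977). The essential uniqueness of bounded nonoscillatory solutions of certain even order differential equations. {\em Pacific J. Math.} {\bf 68}, 339--346.

\bibitem{gr97} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. {\em Ann. Appl. Probab.} {\bf 7}, 935--952.

\bibitem{gr05} Goldstein, L. and Reinert, G. (2005). Distributional transformations, orthogonal polynomials, and Stein characterizations. {\em J. Theoret. Probab.} {\bf 18}, 237--260. arXiv:math/0510240.

\bibitem{hart58} Hartman, P. (1958). Unrestricted $n$-parameter families. {\em Rend. Circ. Mat. Palermo (2)} {\bf 7}, 123--142.

\bibitem{hart69} Hartman, P. (1969). Principal solutions of disconjugate $n$-th order linear differential equations. {\em Amer. J. Math.} {\bf 91}, 306--362.

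\bibitem{ks} Karlin, S. and Studden, W.J. (1966). {\em Tchebycheff Systems: With Applications in Analysis and Statistics.} Interscience, New York.

\bibitem{kig} Kiguradze, I.T. (1969). On monotone solutions of nonlinear ordinary differential equations of order $n$ (in Russian). {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 33}, 1373--1398.

\bibitem{bell} Kwa\'snicki, M. and Simon, T. (2019). Characterisation of the class of bell-shaped functions. arXiv:1910.07752.

\bibitem{polya} P\'olya, G. (1922). On the mean-value theorem corresponding to a given linear homogeneous differential equation. {\em Trans. Amer. Math. Soc.} {\bf 24}, 312--324.

\bibitem{st72} Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. {\em Proc. Sixth Berkeley Symp. Math. Statist. Probab.} {\bf 2}, 583--602.

\end{thebibliography}
\end{document}
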